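\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\roo}{\varrho}
\DeclareMathOperator{\dimm}{dim_M}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\por}{por}

\begin{document}

\title[Dimension of porous sets: a short proof]
{A short proof of the packing dimension estimate for porous sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a metric space carrying an $s$-regular measure. A theorem of
J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki, Rajala, Rogovin and Suomala
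states that $\roo$-porous subsets of $X$ have packing dimension at most
$s-c\roo^s$. We prove it, with an explicit $c$, by packing the set with balls
of equal radius and changing the order of integration once. The same argument
applies to doubling measures, where it removes the factor
$(\log\frac1\roo)^{-1}$ from the estimate of those authors.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short and elementary proof of the
asymptotically sharp dimension estimate for porous sets in regular metric
spaces. The terminology is fixed in Sections 2 and 3.

A $\roo$-porous subset of $\R^n$ has packing dimension at most $n-c(n)\roo^n$,
and the order $\roo^n$ cannot be improved; see \cite{T,MV,KR,KS} and the survey
\cite{Sh}. That porosity lowers the dimension in an $s$-regular space was shown
in \cite{DS,BHR}. The sharp form is the main theorem of E.~J\"arvenp\"a\"a,
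M.~J\"arvenp\"a\"a, K\"aenm\"aki, Rajala, Rogovin and Suomala
\cite[Theorem 4.7]{J}: if $\mu$ is $s$-regular on $X$, with constants $a_\mu$
and $b_\mu$, then every $\roo$-porous set $A\subset X$ satisfies
\begin{equation}\label{intro}
\dimp(A)\le s-c\roo^s,
\end{equation}
where $c=c(s,a_\mu,b_\mu)>0$. For uniformly porous sets of small diameter the
bound holds for the Minkowski dimension as well.

The proof in \cite{J} develops the method of \cite{MV,KR,BHR}. It converts
porosity into mean porosity, counts the overlaps of dilated Whitney balls, and
shows that the overlap function is exponentially integrable. The last step
rests on Bojarski's lemma \cite{Bo}, and so on duality and quantitative $L^p$
bounds for the maximal operator. A different approach, which treats porous
measures, goes through the theory of local homogeneity \cite{KRS}.

We use none of these tools. Writing $E(r)$ for the $r$-neighbourhood of a
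uniformly $\roo$-porous set $E$, we show directly that
\begin{equation}\label{intro2}
\int_0^R\mu(E(r))\,\frac{dr}r\le C\roo^{-s}\mu(E(R))
\end{equation}
for small $R$ (see Lemma \ref{key}). Since $\mu(E(r))$ is monotone in $r$, it
must then decay like $r^{c\roo^s}$. This gives the whole of
\cite[Theorem 4.7]{J}, with $c=sa_\mu/(36^seb_\mu)$ (see Theorem \ref{main}).
Nothing deeper than Tonelli's theorem is needed.

Inequality \eqref{intro2} is a form of the Carleson packing condition. In
Euclidean spaces this condition is known to hold for the dyadic cubes meeting a
porous set; see Ihnatsyeva and V\"ah\"akangas \cite{IV}, Borichev, Nicolau and
Thomas \cite{BNT}, and Vasin \cite{V}. The closest of these to our purpose is
\cite{V}, where an inductive choice of pairwise disjoint holes gives a constant
of the order $\roo^{-n}$. The idea of bounding covering numbers of a porous set
by numbers of Whitney balls, which lies behind \eqref{onescale} below, is found
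in \cite{MV,KLV}. Passing from a Carleson condition to decay is a standard
iteration of John--Nirenberg type. Our contribution is to observe that the
weight $\dist(\cdot,E)^{-s}$ yields \eqref{intro2} at once, without cubes and
without separating the holes of different scales, and that this suffices for
\eqref{intro}.

Section 2 recalls porosity, and Section 3 measures and dimensions. The theorem
is proved in Section 4. Section 5 is a supplement on doubling measures, which
answers a question asked in \cite[Remark 4.12(2)]{J}.

\section{Notation}

Our definitions are those of \cite{J}. Throughout, $(X,d)$ is a separable
metric space, $B(x,r)$ is the closed ball with centre $x$ and radius $r$, and
\[
E(r)=\{z\in X:\dist(z,E)<r\}.
\]
For $A\subset X$, $x\in X$ and $r>0$, let $\por(A,x,r)$ be the supremum of the
numbers $\roo\ge0$ for which some $y\in X$ satisfies
\[
B(y,\roo r)\cap A=\emptyset\quad\text{and}\quad\roo r+d(x,y)\le r.
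\]
Let $0<\roo\le1$. The set $A$ is \emph{$\roo$-porous} if
$\liminf_{r\downarrow0}\por(A,x,r)\ge\roo$ for every $x\in A$. It is
\emph{uniformly $\roo$-porous} if, for some $r_p>0$, we have
$\por(A,x,r)\ge\roo$ whenever $x\in A$ and $0<r<r_p$.

\begin{remarks}\label{rems}
(1) Let $A$ be $\roo$-porous, $0<\roo'<\roo$ and $\varepsilon>0$. Then $A$ is a
countable union of uniformly $\roo'$-porous sets of diameter less than
$\varepsilon$. Indeed, $A$ is the union of the sets
\[
\{x\in A:\por(A,x,r)\ge\roo'\text{ for all }0<r<1/k\},\qquad k=1,2,\dots,
\]
all subsets of these are uniformly $\roo'$-porous, and separability lets us cut
each of them into countably many small pieces.

(2) By a \emph{maximal $r$-packing} of $E$ we mean a maximal family of pairwise
disjoint balls $B(x_i,r)$ with $x_i\in E$. Such a family is countable by
separability. By maximality, the balls $B(x_i,2r)$ cover $E$, and hence the
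balls $B(x_i,3r)$ cover $E(r)$.
\end{remarks}

\section{Measures and dimensions in metric spaces}

The upper Minkowski dimension $\dimm(E)$ of a bounded set $E$ is the infimum of
those $p\ge0$ for which $E$ can be covered by $O(r^{-p})$ balls of radius $r$
as $r\downarrow0$. The packing dimension $\dimp(A)$ is the infimum of
$\sup_i\dimm(E_i)$ over all countable covers of $A$ by bounded sets $E_i$.

Measures are Borel regular outer measures. Given $s>0$, we call $\mu$
\emph{$s$-regular on $X$} if, for some $0<a_\mu\le b_\mu$ and $r_\mu>0$,
\[
a_\mu r^s\le\mu(B(x,r))\le b_\mu r^s\qquad(x\in X,\ 0<r<r_\mu).
\]
Such a measure is $\sigma$-finite, as $X$ is separable. With
$L=3^sb_\mu/a_\mu$ it satisfies
\begin{equation}\label{compare}
\mu(B(x,3r))\le L\Bigl(\frac rh\Bigr)^s\mu(B(y,h))
\qquad\bigl(d(x,y)\le r,\ 0<h\le r<\tfrac14r_\mu\bigr).
\end{equation}

We pass from measure to dimension by the usual volume count.

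\begin{lemma}\label{count}
Let $\mu$ be a measure on $X$, let $E\subset X$ be nonempty and bounded, and
let $a,C,q,\delta,r_0>0$. If $\mu(B(x,r))\ge ar^q$ and
$\mu(E(r))\le Cr^\delta$ for all $x\in E$ and $0<r<r_0$, then
$\dimm(E)\le q-\delta$.
\end{lemma}

\begin{proof}
The balls of a maximal $r$-packing of $E$ lie in $E(2r)$. For $r<r_0/2$ there
are therefore at most $C(2r)^\delta/(ar^q)$ of them, and the concentric balls
of radius $2r$ cover $E$.
\end{proof}

\section{Dimension of porous sets in regular spaces}

The naive argument discards a proportion of about $\roo^s$ of the measure on
passing from scale $r$ to scale $\roo r$. As explained in \cite{J}, this gives
only a dimension drop of the order $\roo^s/\log\frac1\roo$. To do better one
has to use the intermediate scales, and the difficulty is that one hole may
serve many of them. We allow this to happen. A point at distance $u$ from the
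set is charged about $(r/u)^s$ by the scale $r$, and only when $r\le4u/\roo$.
The largest scales dominate, so the total charge is of the order $\roo^{-s}$.

\begin{lemma}\label{key}
Suppose that $\mu$ is $\sigma$-finite and satisfies \eqref{compare}. Let
$0<R<\frac14r_\mu$, and let $E\subset X$ be a nonempty set with
$\por(E,x,r)>\roo$ for all $x\in E$ and $0<r\le R$. Then
\[
\int_0^R\mu(E(r))\,\frac{dr}r\le K\mu(E(R)),
\qquad\text{where }K=\frac{12^sL}{s\roo^s}.
\]
\end{lemma}

\begin{proof}
Put $u(z)=\dist(z,E)$. Fix $0<r\le R$ and let
\[
S_r=\{z\in X:\roo r/4\le u(z)<R\}.
\]
Given $x\in E$, porosity at the scale $r/2$ provides a point $y$ with
\[
\roo r/2\le u(y)\le d(x,y)\le r/2.
\]
Let $h=u(y)/2$, so that $\roo r/4\le h\le r/4$. On $B(y,h)$ we have
$h\le u\le3h$. Thus $B(y,h)\subset B(x,r)\cap S_r$, and \eqref{compare} gives
\[
\mu(B(x,3r))\le L\Bigl(\frac rh\Bigr)^s\mu(B(y,h))
\le L\int_{B(x,r)\cap S_r}\Bigl(\frac{3r}u\Bigr)^s\,d\mu.
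\]
Summing over the centres $x$ of a maximal $r$-packing of $E$, we get
\begin{equation}\label{onescale}
\mu(E(r))\le L\int_{S_r}\Bigl(\frac{3r}u\Bigr)^s\,d\mu.
\end{equation}
If $z\in S_r$, then $0<u(z)<R$ and $r\le4u(z)/\roo$. Hence, by Tonelli's
theorem,
\[
\int_0^R\mu(E(r))\,\frac{dr}r
\le L\int_{\{0<u<R\}}\Bigl(\frac3u\Bigr)^s\int_0^{4u/\roo}r^{s-1}\,dr\,d\mu
\le K\mu(E(R)).\qedhere
\]
\end{proof}

\begin{corollary}\label{decay}
Under the assumptions of Lemma \ref{key}, and with $\delta=1/(eK)$,
\[
\mu(E(r))\le e\Bigl(\frac rR\Bigr)^\delta\mu(E(R))
\qquad\text{for all }0<r\le R.
\]
\end{corollary}

\begin{proof}
Let $\lambda=e^{-eK}$. Since $\mu(E(r))$ is nondecreasing in $r$,
\[
eK\mu(E(\lambda R))\le\int_{\lambda R}^R\mu(E(r))\,\frac{dr}r\le K\mu(E(R)).
\]
The assumptions remain valid when $R$ is decreased, so iteration gives
$\mu(E(\lambda^nR))\le e^{-n}\mu(E(R))$ for all $n\ge0$. Choose $n$ with
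$\lambda^{n+1}<r/R\le\lambda^n$, and note that
$e^{-n}=e\lambda^{(n+1)\delta}\le e(r/R)^\delta$.
\end{proof}

We can now prove \cite[Theorem 4.7]{J}.

\begin{theorem}\label{main}
Let $\mu$ be $s$-regular on $X$ and put
\[
c=\frac{s\,a_\mu}{36^s\,e\,b_\mu}.
\]
Then every $\roo$-porous set $A\subset X$ satisfies
\[
\dimp(A)\le s-c\roo^s,
\]
and every uniformly $\roo$-porous set $A\subset X$ with $\diam(A)<r_\mu$
satisfies
\[
\dimm(A)\le s-c\roo^s.
\]
\end{theorem}

\begin{proof}
We begin with the second claim, and may assume that $A\ne\emptyset$. Let
$0<\roo'<\roo$, and choose $0<R<\min\{r_p,\frac14r_\mu\}$ with
$\diam(A)+R<r_\mu$. Then $A(R)$ lies in a ball of radius less than $r_\mu$, so
its measure is finite. Corollary \ref{decay}, applied with $E=A$, with
$L=3^sb_\mu/a_\mu$ and with $\roo'$ in place of $\roo$, shows that
$\mu(A(r))=O(r^\delta)$ for $\delta=c(\roo')^s$. By Lemma \ref{count},
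$\dimm(A)\le s-c(\roo')^s$. Now let $\roo'\uparrow\roo$.

If $A$ is only $\roo$-porous, then Remark \ref{rems}(1) and the second claim
give $\dimp(A)\le s-c(\roo')^s$ for all $0<\roo'<\roo$. The first claim
follows.
\end{proof}

\begin{remarks}
(1) The local estimate \cite[Corollary 4.6]{J} is recovered as well. Let $\mu$
be $s$-regular, let $A$ be uniformly $\roo$-porous, and take $x_0\in X$ and
$0<r<r_0<\min\{r_p,\frac14r_\mu\}$. Apply Corollary \ref{decay} to
$E=A\cap B(x_0,r_0)$ with $R=r_0$ and $\roo'\uparrow\roo$. As
$E(r_0)\subset B(x_0,2r_0)$, we obtain
\[
\mu(E(r))\le e\,2^s\,\frac{b_\mu}{a_\mu}\,\mu(B(x_0,r_0))
\Bigl(\frac r{r_0}\Bigr)^{c\roo^s}.
\]
This is the only result of \cite[Section 4]{J} used in the characterization of
uniform porosity by regular sets \cite[Theorem 5.3]{J}. It is also the estimate
from which the Assouad dimension version of \eqref{intro} is deduced in
\cite{KLV}.

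(2) The longer argument of \cite[Lemma 4.3]{J} also covers mean porous sets.
We make no claim about those, since Lemma \ref{key} uses a hole at every small
scale.
\end{remarks}

\section{Porous sets and doubling measures}

A measure $\mu$ on $X$ is \emph{doubling} if, for some $c_\mu>1$ and $r_\mu>0$,
\[
0<\mu(B(x,2r))\le c_\mu\mu(B(x,r))<\infty\qquad(x\in X,\ 0<r<r_\mu).
\]
Write $t=\log_2c_\mu$. By \cite[Theorem 4.9]{J}, the packing dimension of a
$\roo$-porous set avoiding a fixed null set falls short of $\dimp(X)$ by at
least a constant times $\roo^t/\log\frac1\roo$. The null set cannot be
dispensed with \cite[Example 4.8]{J}. Whether the logarithm is needed was left
open there. It is not.

\begin{theorem}\label{doub}
Let $\mu$ be a doubling measure on $X$. There is a set $N\subset X$ with
$\mu(N)=0$ such that, for all $\roo$, every nonempty $\roo$-porous set
$A\subset X\setminus N$ satisfies
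\[
\dimp(A)\le\dimp(X)-\frac t{96^t\,e}\,\roo^t.
\]
\end{theorem}

As in \cite{J}, the set $N$ comes from a standard fact about local dimensions,
whose proof we include.

\begin{lemma}\label{local}
Let $q>\dimp(X)$. Then $\mu$-almost every $x\in X$ satisfies
$\mu(B(x,r))\ge(r/2)^q$ for all sufficiently small $r>0$.
\end{lemma}

\begin{proof}
Choose $\dimp(X)<p<q$ and cover $X$ by countably many bounded sets $Y$ with
$\dimm(Y)<p$. Fix one of them and let
\[
Y_k=\{x\in Y:\mu(B(x,2^{-k}))\le2^{-kq}\}.
\]
The set $Y$ is covered by $O(2^{kp})$ balls of radius $2^{-k-1}$, and each such
ball that meets $Y_k$ has measure at most $2^{-kq}$. So
$\mu(Y_k)=O(2^{-k(q-p)})$ as $k\to\infty$. By the Borel--Cantelli lemma, almost
every point of $Y$ lies in only finitely many $Y_k$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doub}]
Suppose that $d(x,y)\le r$ and $0<h\le r<\frac14r_\mu$, and let $n$ be the
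integer with $4r\le2^nh<8r$. Doubling $n$ times, we find that
\[
\mu(B(x,3r))\le\mu(B(y,2^nh))\le2^{nt}\mu(B(y,h))
\le8^t\Bigl(\frac rh\Bigr)^t\mu(B(y,h)).
\]
Thus \eqref{compare} holds with $s=t$ and $L=8^t$. Also, $\mu$ is
$\sigma$-finite by separability.

We may assume that $\dimp(X)<\infty$. Let $N$ be the union of the exceptional
sets of Lemma \ref{local} over all rational $q>\dimp(X)$. Fix such a $q$, and
let $0<\roo'<\roo$. By Remark \ref{rems}(1) and the choice of $N$, the set $A$
is a countable union of nonempty sets $E$ with $\diam(E)<\frac12r_\mu$, each
having some $0<R<\frac14r_\mu$ such that
\[
\por(E,x,r)>\roo'\quad\text{and}\quad\mu(B(x,r))\ge(r/2)^q
\qquad(x\in E,\ 0<r\le R).
\]
Since $\mu(E(R))<\infty$, Corollary \ref{decay} and Lemma \ref{count} give
$\dimm(E)\le q-t(\roo')^t/(96^te)$. The same bound then holds for $\dimp(A)$,
and we let $q\downarrow\dimp(X)$ and $\roo'\uparrow\roo$.
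\end{proof}

\end{document}
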